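\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\mmp}{\mathbb{P}}
\newcommand{\me}{\mathbb{E}}
\newcommand{\mr}{\mathbb{R}}
\newcommand{\mn}{\mathbb{N}}
\newcommand{\mm}{\mathcal{M}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{A short proof of the criteria for $L^p$-convergence\\ of the Biggins martingale with complex parameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Iksanov, Liang and Liu characterized the $L^p$-convergence, $p>1$, of the Biggins martingale with complex parameter. We derive all three of their criteria, in a few lines each, from one square function indexed by individuals rather than by generations. The argument also shows that the criterion for $p\in(1,2)$ and purely imaginary parameter needs a correction in one boundary case. We prove the corrected criterion and give a counterexample to the original one.
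\end{abstract}

\section{Introduction}

We begin with the model. Let $\mm=\sum_{i=1}^J\delta_{X_i}$ be a point process on $\mr$, where $J$ may be infinite and $\me J>1$. To every word $u$ in $\V:=\cup_{n\geq0}\mn^n$ attach an independent copy $\mm(u)=\sum_{i=1}^{J(u)}\delta_{X_i(u)}$ of $\mm$. The empty word $\varnothing$ is the ancestor, and $S(\varnothing)=0$ is its position. An individual $u$ has children $ui$, $i\leq J(u)$, at the positions $S(ui)=S(u)+X_i(u)$. The resulting system is a supercritical \emph{branching random walk} (BRW). We write $|u|$ for the generation of $u$, and $\F_n$ for the $\sigma$-field generated by the $\mm(u)$ attached to words of length less than $n$.

For $\lambda=\theta+{\rm i}\gamma$ put
$$m(\lambda):=\me\sum_{|u|=1}e^{-\lambda S(u)},\qquad Z_n(\lambda):=\frac{1}{m(\lambda)^n}\sum_{|u|=n}e^{-\lambda S(u)},$$
the sums running over the individuals that are born. If $m(\theta)<\infty$ and $m(\lambda)\neq0$, then $(Z_n(\lambda),\F_n)_{n\geq0}$ is the \emph{Biggins martingale} with parameter $\lambda$.

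Sufficient conditions for its $L^p$-convergence go back to Biggins \cite{Biggins}. Kolesko and Meiners \cite{KM} studied the boundary of the region covered by those conditions, and Wang and Huang \cite{WH} obtained sufficient conditions in a random environment. Necessary and sufficient conditions are due to Iksanov, Liang and Liu \cite[Theorems 3.1, 3.4 and 3.7]{ILL}, whose method is to estimate $\me|Z_{n+1}(\lambda)-Z_n(\lambda)|^p$ for each $n$. For $p<2$ this calls for stable limit theorems with convergence of moments, a theorem on the extremal position in the BRW, and moment asymptotics under the Seneta--Heyde norming. For $p>2$ it calls for the $L^p$-criterion for real parameters \cite{Liu} and a growth estimate from \cite{AIPR}.

The aim of this note is a proof that uses none of these. Revealing the individuals one at a time reduces the problem to the finiteness of a moment of one series $Q$ with nonnegative terms. For $p<2$, the conditional Borel--Cantelli lemma decides whether $Q$ is finite, and union-type estimates bound its tail. For $p\geq2$, a single application of Rosenthal's inequality suffices. The proof also uncovers an incorrect exponent in \cite[Theorem 3.1]{ILL}; see Remark \ref{rem:corr}.

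Several of the ideas have precedents. Burkholder's inequality is applied in \cite{AIPR,AK,ILL} first across generations and then within each generation. Martingales that reveal one individual at a time are used for general branching processes in \cite{IKM}. For real Mandelbrot cascades, Han, Qiu and Wang \cite{HQW} reduce the $p$th moment to the $(p/2)$th moment of a sum over the whole tree, and then iterate this reduction. The series $Q$ solves an inhomogeneous smoothing equation in the sense of \cite{AM}, and iterating such an equation until it contracts is a standard device. Finally, that mere convergence forces finite moments below the critical order is shown in \cite{KM} by way of multiplicative martingales. The last step in our proof of Theorem \ref{thm:imag} is an elementary instance of that principle.

Section \ref{prelim} lists our assumptions and the classical results that we use. The criteria are stated in Section \ref{results} and proved in Section \ref{proofs}.

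\section{Preliminaries}\label{prelim}

From now on $\lambda=\theta+{\rm i}\gamma$ is fixed and satisfies
\begin{equation}\label{standing}
0<|m(\lambda)|<m(\theta)<\infty,\qquad \mmp\{Z_1(\lambda)=1\}<1.
\end{equation}
The first condition is the one imposed in \cite{ILL}. The second, stated in \cite{KM} and tacit in \cite{ILL}, only rules out the constant martingale $Z_n(\lambda)\equiv1$. The criteria do not apply to that martingale, as $\mm=\delta_0+\delta_1$ with $\lambda$ near ${\rm i}\pi$ shows. Set
$$\rho_s:=\frac{m(s\theta)}{|m(\lambda)|^s}\in(0,\infty],\qquad s>0.$$

Apart from basic martingale theory, the proofs rest on four classical results.

\medskip\noindent{\sc Burkholder's inequality.} For $p>1$ there are constants $c_p,C_p\in(0,\infty)$ such that complex martingale differences $D_k$ with $\sum_k\me|D_k|<\infty$ satisfy
\begin{equation}\label{burk}
c_p\,\me\Big(\sum_k|D_k|^2\Big)^{p/2}\leq\me\Big|\sum_kD_k\Big|^p\leq C_p\,\me\Big(\sum_k|D_k|^2\Big)^{p/2},
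\end{equation}
infinite values being allowed. For finite real sums this is \cite[Theorem 2.10]{HH}. For the stated form, separate real and imaginary parts, and note that $\me|\sum_{k\leq n}D_k|^p\uparrow\me|\sum_kD_k|^p$ by Jensen's inequality and Fatou's lemma.

\medskip\noindent{\sc Rosenthal's inequality} \cite{Rosenthal}. For $q\geq1$ there is a constant $K_q<\infty$ such that any countable family of independent random variables $\eta_i\geq0$ satisfies
\begin{equation}\label{ros}
\me\Big(\sum_i\eta_i\Big)^q\leq K_q^q\Big(\sum_i\me\eta_i^q+\Big(\sum_i\me\eta_i\Big)^q\Big).
\end{equation}

\medskip\noindent{\sc The conditional Borel--Cantelli lemma} \cite[Corollary 2.3]{HH}. Let $(\eta_k)$ take values in $[0,1]$ and be adapted to a filtration $(\G_k)$. Then $\sum_k\eta_k<\infty$ almost surely (a.s.) if and only if $\sum_k\me(\eta_k|\G_{k-1})<\infty$ a.s.

\medskip\noindent{\sc The Seneta--Heyde theorem} (see \cite[Chapter II]{AH}). Suppose that $m(0)=\me J<\infty$ and let $f(s):=\me s^J$. Starting from a small $x_0>0$, define $x_n\downarrow0$ and $\ell_n$ by
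\begin{equation}\label{ell}
1-f(1-x_{n+1})=x_n,\qquad \ell_n:=m(0)^nx_n.
\end{equation}
Then $\ell_nZ_n(0)$ converges a.s.\ to a finite limit, which is a.s.\ positive on the event of survival. The sequence $(\ell_n)$ is nondecreasing, $\ell_{n+1}/\ell_n\to1$, and $(\ell_n)$ is bounded if and only if $\me J\log^+J<\infty$. Up to a factor with a finite positive limit, $\ell_n$ is the quantity denoted by $\ell(m(0)^n)$ in \cite{ILL}.

\section{Main results}\label{results}

The criteria for $p\in(1,2)$ involve an index $\alpha$. We assume either that
\begin{equation}\label{A2}
\me|Z_1(\lambda)|^2<\infty,
\end{equation}
in which case $\alpha:=2$, or that, for some $\alpha\in(1,2)$,
\begin{equation}\label{Aalpha}
0<\liminf_{x\to\infty}x^\alpha\mmp\{|Z_1(\lambda)|>x\}\leq\limsup_{x\to\infty}x^\alpha\mmp\{|Z_1(\lambda)|>x\}<\infty.
\end{equation}

\begin{thm}\label{thm:imag}
Let $p\in(1,2)$ and $\theta=0$, and assume \eqref{A2} or \eqref{Aalpha}. Then $(Z_n(\lambda))$ converges in $L^p$ if and only if
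\begin{equation}\label{crit}
p<\alpha\qquad\text{and}\qquad\sum_{n\geq0}\frac{\rho_\alpha^n}{\ell_n}<\infty.
\end{equation}
Put $B:=\sum_n1/\ell_n$. The second condition in \eqref{crit} means $m(0)<|m(\lambda)|^\alpha$ when $B=\infty$, in particular when $\me J\log^+J<\infty$. It means $m(0)\leq|m(\lambda)|^\alpha$ when $B<\infty$.
\end{thm}

\begin{rem}\label{rem:corr}
Theorem 3.1 of \cite{ILL} makes the same assertion with $A:=\sum_n\ell_n^{-p/\alpha}$ in place of $B$. For $p<\alpha$, finiteness of $A$ implies that of $B$. The two statements therefore agree except when
$$p<\alpha,\qquad\rho_\alpha=1,\qquad B<\infty=A.$$
In this case \cite{ILL} asserts that $L^p$-convergence fails, whereas it holds. (The necessity proof there requires summable weights $a_n$ but takes $a_n=\rho_\alpha^n$.) Example \ref{ex} shows that the case does occur. Thus Theorem \ref{thm:imag} proves the original statement wherever it is true, and settles the remaining case.
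\end{rem}

\begin{thm}\label{thm:gen}
Let $p\in(1,2)$ and $\theta\neq0$, and assume \eqref{A2} or \eqref{Aalpha}. Suppose that $m(\alpha\theta)<\infty$ and that $(Z_n(\alpha\theta))$ is uniformly integrable or, more generally, that $\sum_nZ_n(\alpha\theta)=\infty$ with positive probability. Then $(Z_n(\lambda))$ converges in $L^p$ if and only if $p<\alpha$ and $m(\alpha\theta)<|m(\lambda)|^\alpha$.
\end{thm}

Under uniform integrability this is \cite[Theorem 3.4]{ILL}. The last criterion is \cite[Theorem 3.7]{ILL}.

\begin{thm}\label{thm:large}
Let $p\geq2$. Then $(Z_n(\lambda))$ converges in $L^p$ if and only if
\begin{equation}\label{large}
\me|Z_1(\lambda)|^p<\infty,\qquad\rho_2\vee\rho_p<1,\qquad\me[Z_1(2\theta)]^{p/2}<\infty.
\end{equation}
For $p=2$ the third condition is redundant. For $\theta=0$ the second reduces to $m(0)<|m(\lambda)|^2$.
\end{thm}

\section{Proofs}\label{proofs}

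If $\eta$ is a function of $(\mm(v))_{v\in\V}$, let $\eta^{(u)}$ be the same function of $(\mm(uv))_{v\in\V}$. Put
$$\xi:=Z_1(\lambda)-1,\qquad\xi_u:=\xi^{(u)},\qquad Y_u:=\frac{e^{-\lambda S(u)}}{m(\lambda)^{|u|}},$$
with $Y_u:=0$ if $u$ is never born. By the branching property,
$$Z_{n+1}(\lambda)-Z_n(\lambda)=\sum_{|u|=n}Y_u\xi_u,\qquad\me\sum_{|u|=n}|Y_u|^s=\rho_s^n.$$

List $\V$ as $v_1,v_2,\ldots$ so that each word comes after its proper prefixes, for instance by increasing sum of letters. Let $\G_k:=\sigma(\mm(v_1),\ldots,\mm(v_k))$. Then $Y_{v_k}$ is $\G_{k-1}$-measurable, while $\xi_{v_k}$ is centered, $\G_k$-measurable and independent of $\G_{k-1}$. So the $Y_{v_k}\xi_{v_k}$ are martingale differences. Define
$$Q_n:=\sum_{|u|<n}|Y_u\xi_u|^2,\qquad Q:=\sum_{u\in\V}|Y_u\xi_u|^2.$$

\begin{lemma}\label{lem:Q}
For $p>1$, the martingale $(Z_n(\lambda))$ converges in $L^p$ if and only if $\me Q^{p/2}<\infty$.
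\end{lemma}
\begin{proof}
Fix $n$ and let $D_k:=Y_{v_k}\xi_{v_k}\mathbf{1}_{\{|v_k|<n\}}$. Then $\sum_k\me|D_k|=\me|\xi|\sum_{j<n}\rho_1^j<\infty$, and \eqref{burk} gives
$$c_p\,\me Q_n^{p/2}\leq\me|Z_n(\lambda)-1|^p\leq C_p\,\me Q_n^{p/2}.$$
Now $Q_n\uparrow Q$, and a martingale converges in $L^p$ exactly when it is bounded in $L^p$.
\end{proof}

\begin{lemma}\label{lem:V}
Assume \eqref{A2} or \eqref{Aalpha}, and let $m(\alpha\theta)<\infty$.

\noindent{\rm(a)} $Q<\infty$ a.s.\ if and only if $\sum_n\rho_\alpha^nZ_n(\alpha\theta)<\infty$ a.s.

\noindent{\rm(b)} If $\rho_\alpha<1$, then $\me Q^{p/2}<\infty$ for all $p\in(0,\alpha)$.
\end{lemma}
\begin{proof}
There are $c,C\in(0,\infty)$ such that the nondecreasing function $g(x):=\me(|x\xi|^2\wedge1)$ satisfies
\begin{equation}\label{g}
c\,(x^\alpha\wedge1)\leq g(x)\leq C\,(x^\alpha\wedge1),\qquad x\geq0.
\end{equation}
Under \eqref{A2} this follows from $(x^2\wedge1)g(1)\leq g(x)\leq x^2\me|\xi|^2$, since $g(1)>0$ by \eqref{standing}. Under \eqref{Aalpha}, which also holds with $\xi$ in place of $Z_1(\lambda)$, it follows from
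$$\mmp\{|\xi|>1/x\}\leq g(x)=\int_0^1\mmp\{|\xi|>\sqrt s/x\}\,{\rm d}s\leq{\rm const}\cdot x^\alpha\int_0^1s^{-\alpha/2}\,{\rm d}s.$$

(a) Truncating nonnegative terms at $1$ does not affect the convergence of a series. Apply the conditional Borel--Cantelli lemma to $\eta_k:=|Y_{v_k}\xi_{v_k}|^2\wedge1$. It shows that $Q<\infty$ a.s.\ if and only if $\sum_ug(|Y_u|)<\infty$ a.s. By \eqref{g}, the latter series converges together with $\sum_u|Y_u|^\alpha=\sum_n\rho_\alpha^nZ_n(\alpha\theta)$.

(b) The function $x\mapsto x\wedge1$ is subadditive, so for $t>0$
$$\mmp\{Q>t^2\}\leq\me\big((Q/t^2)\wedge1\big)\leq\sum_u\me g(|Y_u|/t)\leq\frac{C\,t^{-\alpha}}{1-\rho_\alpha}.\qedhere$$
\end{proof}

We turn to the theorems. By Lemma \ref{lem:Q}, each of them is a criterion for $\me Q^{p/2}<\infty$.

\begin{proof}[Proof of Theorem \ref{thm:imag}]
By the Seneta--Heyde theorem, $\sum_n\rho_\alpha^nZ_n(0)$ is a.s.\ finite if and only if $\sum_n\rho_\alpha^n/\ell_n<\infty$. Hence, by Lemma \ref{lem:V}(a),
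\begin{equation}\label{as}
Q<\infty\ \text{ a.s.}\qquad\Longleftrightarrow\qquad\sum_n\rho_\alpha^n/\ell_n<\infty.
\end{equation}
Since $\ell_{n+1}/\ell_n\to1$, this series converges for $\rho_\alpha<1$ and diverges for $\rho_\alpha>1$. For $\rho_\alpha=1$ it equals $B$. This explains the last two sentences of the theorem.

\medskip\noindent{\sc Necessity.} If $\me Q^{p/2}<\infty$, then $\me|\xi|^p<\infty$ because $Q\geq|\xi|^2$. Under \eqref{Aalpha} this forces $p<\alpha$, and under \eqref{A2} that inequality is automatic. The series converges by \eqref{as}.

\medskip\noindent{\sc Sufficiency.} The case $\rho_\alpha<1$ is covered by Lemma \ref{lem:V}(b). Let $\rho_\alpha=1$, so that $b:=|m(\lambda)|=m(0)^{1/\alpha}>1$. By \eqref{as}, $G(t):=\mmp\{Q>t^2\}\to0$ as $t\to\infty$. We have $Q\geq b^{-2}\max_{i\leq J}Q^{(i)}$, where the $Q^{(i)}$ are independent copies of $Q$, independent of the number $J$ of the ancestor's children. Therefore
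$$G(t)\geq1-f\big(1-G(bt)\big).$$
Choose $r\in(p,\alpha)$. Since $(1-f(1-x))/x\to m(0)>b^r$ as $x\downarrow0$, we obtain $G(bt)\leq b^{-r}G(t)$ for all large $t$. As $G$ is monotone, $G(t)=O(t^{-r})$, and so $\me Q^{p/2}<\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
If $(Z_n(\alpha\theta))$ is uniformly integrable, its limit has mean one. Thus under either hypothesis $\sum_nZ_n(\alpha\theta)=\infty$ with positive probability.

\medskip\noindent{\sc Necessity.} If $\me Q^{p/2}<\infty$, then $p<\alpha$ as in the preceding proof. Moreover, $\sum_n\rho_\alpha^nZ_n(\alpha\theta)<\infty$ a.s.\ by Lemma \ref{lem:V}(a), which rules out $\rho_\alpha\geq1$.

\medskip\noindent{\sc Sufficiency.} This is Lemma \ref{lem:V}(b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Put $q:=p/2\geq1$ and $W_k:=\sum_{|u|=k}|Y_u|^2$. When $\rho_2<\infty$ we have $W_1=\rho_2Z_1(2\theta)$, so the third condition in \eqref{large} says that $W_1\in L^q$.

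\medskip\noindent{\sc Necessity.} The three relations
$$\me Q^q\geq\me|\xi|^p\sum_n\rho_p^n,\qquad\me Q=\me|\xi|^2\sum_n\rho_2^n,\qquad\me(Q|\F_1)\geq W_1\,\me|\xi|^2$$
hold, the first by superadditivity of $x\mapsto x^q$. Since $\xi$ is not a.s.\ zero, they show that $Q\in L^q$ implies \eqref{large}.

\medskip\noindent{\sc Sufficiency.} Assume \eqref{large}. Then $W_1$ and $Q_1=|\xi|^2$ belong to $L^q$, and $\me Q<\infty$. For a nonnegative function $\eta$ of the BRW, set $T_k\eta:=\sum_{|u|=k}|Y_u|^2\eta^{(u)}$. Given $\F_k$ the summands are independent. Applying \eqref{ros} conditionally, and then taking expectations and $q$th roots, we get
\begin{equation}\label{T}
\|T_k\eta\|_q\leq K_q\,\rho_p^{k/q}\,\|\eta\|_q+K_q\,\|W_k\|_q\,\me\eta.
\end{equation}
Since $W_{k+1}=T_kW_1$ and $Q_{k+1}=Q_k+T_kQ_1$, induction shows that all $W_k$ and $Q_k$ belong to $L^q$.

Now fix $k$ with $K_q\rho_p^{k/q}\leq1/2$. From $Q_n\leq Q_{k+n}=Q_k+T_kQ_n$ and \eqref{T},
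$$\|Q_n\|_q\leq\|Q_k\|_q+\tfrac12\|Q_n\|_q+K_q\|W_k\|_q\,\me Q.$$
Hence $\sup_n\|Q_n\|_q<\infty$, that is, $Q\in L^q$.

Finally, $\me Z_1(2\theta)=1$ makes the third condition redundant for $p=2$. If $\theta=0$ and $\rho_2<1$, then $|m(\lambda)|^2>m(0)>1$, so that $\rho_p\leq\rho_2<1$.
\end{proof}

The criteria are now proved. It remains to give the example announced in Remark \ref{rem:corr}, which plays no part in the proofs above.

\begin{example}\label{ex}
Fix $p\in(1,2)$ and $\beta\in(1,2/p)$, and let $a:=4\beta\log4$. Let $K$ be uniform on $\{1,3\}$. Let $N$ be a nonnegative integer-valued random variable, independent of $K$, with
$$\me N=1,\qquad\mmp\{N>j\}\sim\frac{a}{2j\log^2j},\quad j\to\infty.$$
Such a law is obtained by prescribing the tail beyond a high level and dividing the remaining mass between $0$ and $1$. Take
$$\mm:=(K+N)\delta_0+N\delta_1,\qquad\lambda:={\rm i}\pi.$$
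Then $m(0)=4$, $m(\lambda)=2$ and $Z_1(\lambda)=K/2$. So \eqref{standing} and \eqref{A2} hold, $\alpha=2$ and $\rho_2=1$. Further, $J=K+2N$ satisfies $\mmp\{J>j\}\sim a/(j\log^2j)$, whence $\me J\log^+J=\infty$.

To find the growth of $\ell_n$, consider
$$\delta(x):=4-\frac{1-f(1-x)}{x}=\sum_{j\geq0}\mmp\{J>j\}\big(1-(1-x)^j\big).$$
This differs from $\sum_{j>1/x}\mmp\{J>j\}$ by at most
$$x\sum_{j\leq1/x}j\,\mmp\{J>j\}+x^{-1}\mmp\{J>1/x\}=O(1/\log^2x),$$
so $\delta(x)\sim a/\log(1/x)$ as $x\downarrow0$. By \eqref{ell}, $\ell_n/\ell_{n+1}=1-\delta(x_{n+1})/4$ and $\log(1/x_n)\sim n\log4$. It follows that $\log(\ell_{n+1}/\ell_n)\sim\beta/n$, and hence $\ell_n=n^{\beta+o(1)}$.

As $\beta p/2<1<\beta$, we have $A=\infty$ and $B<\infty$. By Theorem \ref{thm:imag} the martingale converges in $L^p$, contrary to \cite[Theorem 3.1]{ILL}.
\end{example}

\end{document}
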